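\documentclass[11pt]{article}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\nil}{\mathsf{nil}}
\newcommand{\err}{\mathsf{err}}
\newcommand{\fix}{\mathsf{fix}\,}
\newcommand{\upd}{\mathrm{upd}}
\newcommand{\Busy}{\mathrm{Busy}}
\newcommand{\Due}{\mathrm{Due}}
\newcommand{\conf}[2]{#1\triangleright #2}
\newcommand{\snd}[2]{#1!\langle #2\rangle}
\newcommand{\rcv}[2]{\lfloor #1?(x).#2\rfloor}
\newcommand{\tr}[1]{\xrightarrow{#1}}
\newcommand{\ext}[1]{\xmapsto{#1}}
\newcommand{\Ext}[1]{\xRightarrow{#1}}
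\newcommand{\To}{\Longrightarrow}
\newcommand{\red}{\longrightarrow}
\newcommand{\size}[1]{\lVert #1\rVert}
\newcommand{\rl}[3]{\text{\small(#1)}\ \frac{#2}{#3}}
\newcommand{\ax}[2]{\text{\small(#1)}\ #2}

\title{A short proof of completeness for collision-prone wireless systems,\\
and a correction to soundness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cerone, Hennessy and Merro introduced CCCP, a timed calculus of wireless
broadcast with collisions, and showed that weak bisimilarity is complete for
reduction barbed congruence on well-formed networks. We give a short,
self-contained proof of this theorem, which applies to all networks and uses only
single-station tests. We also show that the converse, soundness, is false as
they state it. It holds for networks in which no station can choose between
sending and receiving on the same channel. After one further action is added to
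the transition system, soundness holds for all networks and full abstraction for
all well-formed ones.
\end{abstract}

\section{Introduction}

At the MAC layer of a wireless network a transmission occupies its channel for
some time, and overlapping transmissions destroy each other. The Calculus of
Collision-prone Communicating Processes (CCCP) of Cerone, Hennessy and
Merro~\cite{CHM15} models these two features. Its networks can be compared by a
contextual equivalence, \emph{reduction barbed congruence} $\simeq$, or by
\emph{weak bisimilarity} $\approx$ over a set of extensional actions. The full
abstraction result of \cite{CHM15} has two parts: completeness, which its authors
identify as their main contribution, says that $\simeq$ implies $\approx$ on
well-formed networks; soundness says that $\approx$ implies $\simeq$.

Our main aim is a simpler proof of completeness. The difficulty is that a
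reduction may be matched by any sequence of reductions, during which the test may
advance and time may pass. Both must be ruled out using barbs alone. We do so
with the station
\[
H=\tau.\nil+\bar a+\bar b ,
\]
where $\bar a$ and $\bar b$ are broadcasts on fresh channels. Until $H$ moves,
time cannot pass and the network has barbs on both $a$ and $b$. After $H$ has
moved it has at most one of them. Thus a pair of barbs fixes both the state of
the test and the current time slot. With one lemma for removing $H$, each
extensional action then takes a single paragraph. Well-formedness is not needed.

Soundness cannot be proved as stated, because it is false: we exhibit two
well-formed bisimilar networks which a single station tells apart. The cause is
that a station choosing between sending and receiving on a channel can find out
whether it was the first to use that channel. Recording this in one extra action
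gives a finer bisimilarity $\approx_+$. Altogether we prove the following.
\begin{itemize}
\item For all networks, $\simeq$ implies $\approx$ (Theorem~\ref{thm:complete}).
\item The converse fails in general (Example~\ref{ex:unsound}), but holds for
networks without such choices, with no restriction on contexts
(Corollary~\ref{cor:unmixed}).
\item For all networks, $\approx_+$ implies $\simeq$, and on well-formed networks
the two coincide (Theorems~\ref{thm:sound} and~\ref{thm:full}).
\end{itemize}
No result of \cite{CHM15} is assumed.

Section~\ref{sec:calculus} recalls the calculus and its contextual equivalence.
Section~\ref{sec:ext} gives the extensional semantics and the counterexample.
Soundness is treated in Section~\ref{sec:sound} and completeness in
Section~\ref{sec:complete}; the proof of Theorem~\ref{thm:complete} does not
depend on the former. Section~\ref{sec:concl} compares our arguments with earlier
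work.

\section{The calculus}\label{sec:calculus}

\subsection{Syntax}

We assume channels $a,b,c,\dots$ and, separately, closed values $v,w,\dots$,
including an error value $\err$. Each value $v$ has a transmission time
$\delta_v\geq1$. System terms and station code are given by
\begin{align*}
W&::=P\ \big|\ c[x].P\ \big|\ (W_1\mid W_2)\ \big|\ \nu c{:}(n,v).W\\
P,Q&::=\snd ce.P\ \big|\ \rcv cPQ\ \big|\ \sigma.P\ \big|\ \tau.P\ \big|\ P+Q\
\big|\ [\beta]P,Q\ \big|\ X\ \big|\ \nil\ \big|\ \fix X.P
\end{align*}
Here $\rcv cPQ$ is a receiver with timeout $Q$, and $c[x].P$ is an \emph{active
receiver}, whose reception is under way. Closed expressions $e$ evaluate to
values. A condition $\beta$ is an equality $e_1=e_2$ or an exposure test
$\mathrm{exp}(c)$. Recursion is guarded: in $\fix X.P$ the variable $X$ occurs
only beneath a broadcast, a receiver, a delay $\sigma$ or a matching. We omit
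trailing occurrences of $\nil$, write $\sigma^k$ for $k$ delays, and abbreviate
$\snd c\err.\nil$ to $\bar c$.

A \emph{channel environment} $\Gamma$ maps each channel to a pair $(n,v)$, meaning
that $v$ will be in transmission for $n$ more time slots. The channel is
\emph{idle} if $n=0$ and \emph{exposed} otherwise. We put
\[
\Busy(\Gamma)=\{c : c\text{ is exposed in }\Gamma\},\qquad
\Due(\Gamma)=\{(c,v):\Gamma(c)=(1,v)\}.
\]
A network is a \emph{configuration} $\cC=\conf\Gamma W$ with $W$ closed. We apply
$\Busy$ and $\Due$ to configurations too, and write $\cC\mid T$ for
$\conf\Gamma{(W\mid T)}$. A channel is \emph{fresh} for $\cC$ if it is idle in
$\Gamma$ and not free in $W$. As in \cite{CHM15}, fresh channels are assumed to be
always available; that is, every environment has infinitely many idle channels. A
configuration is \emph{well-formed} if the channel of each active receiver is
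exposed, according to the restriction binding it or, if it is free, to $\Gamma$.

\subsection{Intensional semantics}

Transitions have the form $\conf\Gamma W\tr\lambda W'$, where $\lambda$ is a
broadcast $c!v$, an input $c?v$, an internal step $\tau$, or the passage of a time
slot $\sigma$. They are defined in Table~\ref{tab:rules}. The receiver $\rcv cPQ$
\emph{listens} on $c$. So does a choice, parallel composition, recursion, or
restriction of another channel, if one of its immediate constituents does. No
other term listens on $c$. A term is \emph{ready} on $c$ if it listens on $c$ and
$c$ is idle.

\begin{table}[t]
\hrule
\begin{gather*}
\rl{Snd}{e\text{ evaluates to }v}{\snd ce.P\tr{c!v}\sigma^{\delta_v}.P}\qquad
\rl{Rcv}{c\text{ idle}}{\rcv cPQ\tr{c?v}c[x].P}\\[3pt]
\rl{RcvIgn}{W\text{ not ready on }c}{W\tr{c?v}W}\qquad
\rl{RcvLate}{c\text{ exposed}}{\rcv cPQ\tr\tau c[x].\{\err/x\}P}\\[3pt]
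\ax{Tau}{\tau.P\tr\tau P}\qquad
\rl{Then}{\beta\text{ true in }\Gamma}{[\beta]P,Q\tr\tau\sigma.P}\qquad
\rl{Else}{\beta\text{ false in }\Gamma}{[\beta]P,Q\tr\tau\sigma.Q}\\[3pt]
\ax{TimeNil}{\nil\tr\sigma\nil}\qquad
\ax{Sleep}{\sigma.P\tr\sigma P}\qquad
\rl{Timeout}{c\text{ idle}}{\rcv cPQ\tr\sigma Q}\\[3pt]
\rl{ActRcv}{\Gamma(c)=(n,w),\ n>1}{c[x].P\tr\sigma c[x].P}\qquad
\rl{EndRcv}{\Gamma(c)=(1,w)}{c[x].P\tr\sigma\{w/x\}P}\\[3pt]
\rl{Sum}{P\tr\lambda W\quad\lambda\neq\sigma\quad(\dagger)}{P+Q\tr\lambda W}\qquad
\rl{SumTime}{P\tr\sigma P'\quad Q\tr\sigma Q'}{P+Q\tr\sigma P'+Q'}\\[3pt]
\rl{Rec}{\{\fix X.P/X\}P\tr\lambda W\quad(\dagger)}{\fix X.P\tr\lambda W}\qquad
\rl{TauPar}{W_1\tr\tau W_1'}{W_1\mid W_2\tr\tau W_1'\mid W_2}\\[3pt]
\rl{Par}{W_1\tr\lambda W_1'\quad W_2\tr\mu W_2'\quad
(\lambda,\mu)\in\{(c!v,c?v),(c?v,c?v),(\sigma,\sigma)\}}
{W_1\mid W_2\tr\lambda W_1'\mid W_2'}\\[3pt]
\rl{Res}{\conf{\Gamma[c\mapsto p]}W\tr\lambda W'\quad
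\lambda\text{ not an input on }c\quad p'=\upd_\lambda(\Gamma[c\mapsto p])(c)}
{\conf\Gamma{\nu c{:}p.W}\tr{\lambda\setminus c}\nu c{:}p'.W'}
\end{gather*}
\hrule
\caption{Intensional semantics, with $\Gamma$ implicit where it is fixed. Rules
(Sum), (TauPar) and (Par) have symmetric versions. Condition $(\dagger)$ requires
$P$ to be ready on $c$ if $\lambda=c?v$. The label $\lambda\setminus c$ is $\tau$
if $\lambda$ is a broadcast on $c$, and $\lambda$ otherwise.}
\label{tab:rules}
\end{table}

Labels also act on environments. The update $\upd_\tau$ is the identity, and
$\upd_\sigma$ decrements every positive counter. Both $\upd_{c!v}$ and
$\upd_{c?v}$ replace the entry $(n,w)$ of $c$ by $(\delta_v,v)$ if $n=0$, and by
$(\max(n,\delta_v),\err)$ otherwise. Any two updates of this last kind commute. If
$\conf\Gamma W\tr\lambda W'$ we also write
$\conf\Gamma W\tr\lambda\conf{\upd_\lambda(\Gamma)}{W'}$.

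\begin{remark}
These are the rules of \cite{CHM15}, with some merged and with two points of
reading. First, the restriction rules printed there contain misprints; for example
(ResV) never changes the restricted term. Our (Res) is the rule used in the
examples of that paper. Second, (Rec) is printed without $(\dagger)$. This only
lets an ignored input unfold a recursion, which affects none of the equivalences
and is also disregarded in \cite{CHM15}.

We identify terms up to $\alpha$-conversion and the associativity and
commutativity of parallel composition. We also identify environments which differ
only in the values stored at idle channels, since these are never read. All our
definitions respect these identifications.
\end{remark}

We need two lemmas about the rules. Both are routine inductions, given in the
Appendix.

\begin{lemma}[Basic properties]\label{lem:basic}\leavevmode
\begin{enumerate}
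\item For all $c$ and $v$ there is $W'$ with $\conf\Gamma W\tr{c?v}W'$, and the
possible $W'$ do not depend on $v$. If $W$ is not ready on $c$ then $W'=W$.
\item Every transition of $W_1\mid W_2$ can be derived by \textup{(TauPar)} or
\textup{(Par)}.
\item \textup{(Locality)} The transitions of $W$ depend on $\Gamma$ only through
$\Busy(\Gamma)$ and, for $\sigma$, through $\Due(\Gamma)$, both restricted to the
free channels of $W$. A term broadcasts only on its free channels, and acquires no
new ones.
\item \textup{(Maximal progress)} A configuration with a $\sigma$-transition has no
$\tau$-transition and no broadcast.
\end{enumerate}
\end{lemma}

Call $\tau$-transitions and broadcasts \emph{instantaneous}, and write
$\cC\To\cC'$ for a possibly empty sequence of them. Along such a sequence $\Busy$
can only grow.

\begin{lemma}[Passage of time]\label{lem:time}\leavevmode
\begin{enumerate}
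\item Let $\cC\tr\lambda\cC'$. If $\cC$ is well-formed, or if $\lambda=\sigma$,
then $\cC'$ is well-formed.
\item If $\cC$ is well-formed then $\cC\To\cB\tr\sigma\cB'$ for some $\cB,\cB'$.
\end{enumerate}
\end{lemma}

\subsection{Reduction semantics and behavioural equivalence}

A \emph{reduction} $\cC\red\cC'$ is an instantaneous transition or a
$\sigma$-transition. We say that $\cC$ has a \emph{barb} on $c$ if
$\cC\red^*\cC'$ for some $\cC'$ in which $c$ is exposed. Thus our barbs are always
weak.

\begin{definition}[Reduction barbed congruence]
The relation $\simeq$ is the largest symmetric relation $\mathcal R$ on
configurations such that, whenever $\cC_1\mathrel{\mathcal R}\cC_2$:
\begin{enumerate}
\item every barb of $\cC_1$ is a barb of $\cC_2$;
\item if $\cC_1\red\cC_1'$ then $\cC_2\red^*\cC_2'$ with
$\cC_1'\mathrel{\mathcal R}\cC_2'$;
\item $(\cC_1\mid W)\mathrel{\mathcal R}(\cC_2\mid W)$ for every closed system
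term $W$.
\end{enumerate}
\end{definition}

If $\cC_1\simeq\cC_2$, then a channel fresh for $\cC_1$ is not a barb of $\cC_1$,
and so is idle in $\cC_2$. Hence infinitely many channels are fresh for both.

\section{Extensional semantics}\label{sec:ext}

\subsection{Extensional actions}

There are five kinds of extensional action in \cite{CHM15}:
\begin{itemize}
\item Internal: $\cC\ext\tau\cC'$ if there is an instantaneous transition from
$\cC$ to $\cC'$.
\item Input: $\cC\ext{c?v}\cC'$ if $\cC\tr{c?v}\cC'$.
\item Idle: $\cC\ext{\iota(c)}\cC$ if $c$ is idle in $\cC$.
\item Time: $\cC\ext\sigma\cC'$ if $\cC\tr\sigma\cC'$.
\item Delivery: $\cC\ext{\gamma(c,v)}\cC'$ if $\cC\tr\sigma\cC'$ and
$(c,v)\in\Due(\cC)$.
\end{itemize}
To repair soundness we shall use a sixth:
\begin{itemize}
\item Clean input: $\cC\ext{c?_0v}\cC'$ if $\cC\tr{c?v}\cC'$ and $c$ is idle in
$\cC$.
\end{itemize}
The weak action $\Ext\alpha$ is $\To$ if $\alpha=\tau$, and the composite
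${\To}\,{\ext\alpha}\,{\To}$ otherwise.

\subsection{Bisimulation equivalence}

\begin{definition}
A symmetric relation $\mathcal R$ is a \emph{bisimulation} for a set of actions
if, for each $\alpha$ in the set, $\cC_1\mathrel{\mathcal R}\cC_2$ and
$\cC_1\ext\alpha\cC_1'$ imply $\cC_2\Ext\alpha\cC_2'$ with
$\cC_1'\mathrel{\mathcal R}\cC_2'$. We write $\approx$ for the largest
bisimulation for the five original kinds of action, and $\approx_+$ for the
largest bisimulation for all six.
\end{definition}

Clearly $\approx_+$ implies $\approx$. The next example shows that $\approx$ is
unsound, even on well-formed configurations without recursion or restriction.

\begin{example}[On clean inputs]\label{ex:unsound}
Let $c\neq d$, let every channel be idle in $\Gamma_0$, and put
\[
S=\bar c+\rcv c{\bar d},\qquad S'=S+\rcv c\nil .
\]
We claim that $\conf{\Gamma_0}{S'\mid\bar c}$ and $\conf{\Gamma_0}{S\mid\bar c}$
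are related by $\approx$ but not by $\simeq$. Intuitively, $S$ can imitate the
extra branch of $S'$ by broadcasting just before the input arrives, since a
collision is going to occur anyway. Write $\delta$ for $\delta_\err$ and
$\Gamma^*$ for $\upd_{c!\err}(\Gamma)$.

Call a term \emph{quiet} in $\Gamma$ if it is a parallel composition of terms
$\sigma^k.\nil$ and, provided $c$ is exposed, $c[x].\nil$. Take the identity
relation together with the following pairs and their converses:
\[
\begin{array}{llll}
\text{(i)}&\conf\Gamma{S'\mid\bar c},&\conf\Gamma{S\mid\bar c}
 &\text{for $c$ idle in $\Gamma$;}\\
\text{(ii)}&\conf\Gamma{c[x].\nil\mid\bar c},&
 \conf{\Gamma^*}{\sigma^\delta\mid\sigma^\delta}
 &\text{for $c$ exposed in $\Gamma$;}\\
\text{(iii)}&\conf\Gamma Z,&\conf\Gamma{Z'}&\text{for $Z,Z'$ quiet in $\Gamma$.}
\end{array}
\]
This is a bisimulation for the original actions. Quiet terms have no instantaneous
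transitions, ignore inputs, let time pass and remain quiet, which settles (iii).

In (ii), the only internal action on the left leads to
$\conf{\Gamma^*}{c[x].\nil\mid\sigma^\delta}$, which (iii) relates to the right
side. So this action is matched by doing nothing, and after it the left side can
match any action of the right. The other actions on the left are inputs and idle
actions. The right side copies them and we stay in (ii), because updates commute.

In (i), time cannot pass, and the two sides copy each other except when $S'$ uses
its extra branch. If it does so on hearing the component $\bar c$, the right side
broadcasts from $S$ and then from $\bar c$, and we reach (iii). If it does so on an
input $c?v$, the right side performs the same two broadcasts followed by the
input, and we reach (ii).

Now add a further copy of $S$ as context. When this copy broadcasts we obtain
\[
\conf{\Gamma_0}{S'\mid\bar c\mid S}\ \red\
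\conf{\Gamma_0^*}{c[x].\nil\mid\bar c\mid\sigma^\delta},
\]
which has a barb on $c$ and none on $d$. No configuration reachable from
$\conf{\Gamma_0}{S\mid\bar c\mid S}$ has this property. Indeed, its first
reduction is a broadcast on $c$, which turns at least one copy of $S$ into
$c[x].\bar d$, and all broadcasts on $c$ start in the first time slot. So there is
a barb on $d$ until this reception ends, and no barb on $c$ afterwards.
\end{example}

\section{Full abstraction}

\subsection{Soundness}\label{sec:sound}

We prove that $\approx_+$ is sound, and deduce that $\approx$ is sound in the
absence of stations such as $S$.

\begin{lemma}[Channel exposure]\label{lem:busy}\leavevmode
\begin{enumerate}
\item If $\cC_1\approx\cC_2$ then $\Busy(\cC_1)=\Busy(\cC_2)$.
\item If $\cC\To\cC'$ and $\Busy(\cC)=\Busy(\cC')$, then
$\cC\mid W\To\cC'\mid W$ for every $W$.
\end{enumerate}
\end{lemma}
\begin{proof}
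(1) If $c$ is idle in $\cC_1$, matching $\iota(c)$ gives $\cC_2\To\cB$ with $c$
idle in $\cB$, and hence in $\cC_2$. The converse is symmetric. (2) Every
broadcast in the sequence is on an exposed channel, so $W$ ignores it.
\end{proof}

\begin{theorem}[Soundness]\label{thm:sound}
$\cC_1\approx_+\cC_2$ implies $\cC_1\simeq\cC_2$.
\end{theorem}
\begin{proof}
Reductions are exactly the actions $\tau$ and $\sigma$. So $\approx_+$ is
reduction closed and, by Lemma~\ref{lem:busy}(1), preserves barbs. It remains to
show that the pairs $(\cC_1\mid W,\cC_2\mid W)$ with $\cC_1\approx_+\cC_2$ form a
bisimulation for all six kinds of action. Consider an action of $\cC_1\mid W$.

Since $\Busy(\cC_1)=\Busy(\cC_2)$, an idle action or a $\tau$-transition of $W$ can
be copied. If $\cC_1$ moves to $\cC_1'$ by a $\tau$-transition or by a broadcast
on an exposed channel, then $W$ and $\Busy$ are unchanged. We take
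$\cC_2\To\cC_2'\approx_+\cC_1'$ and apply both parts of Lemma~\ref{lem:busy}.

Otherwise the action comes from transitions $\cC_1\tr\lambda\cC_1'$ and
$W\tr\mu W'$ joined by (Par). We find a sequence
\[
\cC_2\To\cB\tr{\lambda'}\cB'\To\cC_2'\approx_+\cC_1'
\]
in which $\lambda'$ is $\lambda$, up to the value of a broadcast,
$\Busy(\cB)=\Busy(\cC_1)$, and $\Due(\cB)=\Due(\cC_1)$ if $\lambda=\sigma$.
\begin{itemize}
\item $\lambda=c!v$ with $c$ idle. Match the internal action. By
Lemma~\ref{lem:busy}(1) the matching sequence exposes $c$ and no other new
channel. Let $\cB\tr{\lambda'}\cB'$ be the step which exposes $c$.
\item $\lambda=c?v$. Match the clean input if $c$ is idle in $\cC_1$, and the
ordinary input otherwise. Again no channel other than $c$ becomes exposed, and $c$
is idle in $\cB$ if it is idle in $\cC_1$.
\item $\lambda=\sigma$. Match $\sigma$. By maximal progress neither $\cC_1$ nor
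$\cB$ has an internal action. So $\cC_1$ matches $\cC_2\To\cB$ by doing nothing,
whence $\cC_1\approx_+\cB$ and their $\Busy$ sets agree. Each must match the
deliveries of the other with no preceding internal action, so their $\Due$ sets
agree too.
\end{itemize}
In each case it follows that $\Busy(\cB')=\Busy(\cC_1')=\Busy(\cC_2')$. By
Lemma~\ref{lem:basic}(1,3), $W$ can accompany the middle step and become $W'$.
The joint step carries the required action, as the side conditions of actions
mention only $\Busy$ and $\Due$. Lemma~\ref{lem:busy}(2) supplies
$\cC_2\mid W\To\cB\mid W$ and $\cB'\mid W'\To\cC_2'\mid W'$.
\end{proof}

Call a configuration \emph{unmixed} if no configuration reachable from it by
extensional actions has a station which both listens on a channel and has a
broadcast transition on that channel. It suffices, for instance, that every choice
be a sum of $\tau$-prefixes and broadcasts, as are those written in the case
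studies of \cite[Section~5]{CHM15}.

\begin{corollary}\label{cor:unmixed}
If $\cC_1$ and $\cC_2$ are unmixed, $\cC_1\approx\cC_2$ implies
$\cC_1\simeq\cC_2$.
\end{corollary}
\begin{proof}
We show that $\approx$, restricted to unmixed configurations, also matches clean
inputs. By Lemma~\ref{lem:busy}(1) it is enough to turn a weak input on an
initially idle channel $c$ into a weak clean input with the same target. If it is
not already clean, it contains a segment
\[
\cB\tr{c!w}\cB'\To\cA\tr{c?v}\cA'\qquad\text{with $c$ idle in $\cB$.}
\]
The sender of $w$ does not listen on $c$. So $\cB$ has a clean input of $v$ in
which the sender is unchanged and every other station reacts as it did to $w$. The
sender can then broadcast $w$, which the others now ignore. Since updates commute,
we reach $\cB'$ with $\upd_{c?v}$ applied to its environment. This update exposes
no new channel, so by locality we can replay $\cB'\To\cA$. We arrive at $\cA$ with
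$\upd_{c?v}$ applied to its environment, which is $\cA'$ because $c$ is exposed in
$\cA$.
\end{proof}

\subsection{Completeness}\label{sec:complete}

\subsubsection{Latches}

For distinct channels $a,b$, the \emph{latch} on $a,b$ is
$H=\tau.\nil+\bar a+\bar b$. A station \emph{moves} when it makes any transition
other than ignoring an input. Suppose that $a,b$ are fresh for the rest of a
configuration, and that no inputs occur on them. The rules for choice give at
once:
\begin{quote}
$(\star)$\quad Until $H$ moves, time cannot pass and there are barbs on both $a$
and $b$. After $H$ has moved, there is a barb on at most one of them.
\end{quote}
The same holds for $H+\rcv c\nil$. What remains of a successful test will be a
\emph{residue}, that is, a term $\sigma^k.H$ or $\sigma^k.\nil$ with $k\geq0$.
Residues can be removed.

\begin{lemma}[Cancellation]\label{lem:cancel}
Let $a,b$ be fresh for $\cC_1$ and $\cC_2$, and let $K_1,K_2$ be residues. If
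$\cC_1\mid K_1\simeq\cC_2\mid K_2$ then $\cC_1\simeq\cC_2$.
\end{lemma}
\begin{proof}
Let $a,b$ be fresh for $\cC$ and let $K$ be a residue. We can \emph{insert} $K$
into a computation: if $\cC\red^*\cC'$ then $\cC\mid K\red^*\cC'\mid K'$ for some
residue $K'$. This is because a residue ignores broadcasts and can join any timed
step, after first performing its $\tau$ if it is $H$.

We can also \emph{erase} $K$ from a computation $\cC\mid K\red^*\cD$, dropping its
instantaneous steps. By locality this leaves a computation $\cC\red^*\cC'$, where
$\cC'$ is $\cD$ with the final residue $K'$ removed and with $a,b$ made idle. If
$a$ or $b$ is exposed in $\cD$, then the latch has broadcast on it, and $\cD$ has
exactly one of the two barbs. Otherwise $\cD=\cC'\mid K'$.

Let $\mathcal R$ relate $\cC_1$ and $\cC_2$ whenever the hypotheses hold for some
$a,b,K_1,K_2$. It is symmetric, and we check the three clauses defining $\simeq$.

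\emph{Barbs.} A barb of $\cC_1$ is neither $a$ nor $b$. It passes to
$\cC_1\mid K_1$ by insertion, then to $\cC_2\mid K_2$, and to $\cC_2$ by erasure.

\emph{Reductions.} If $\cC_1\red\cC_1'$, insertion gives
$\cC_1\mid K_1\red^*\cC_1'\mid K_1'$, so
$\cC_2\mid K_2\red^*\cD\simeq\cC_1'\mid K_1'$. The last configuration has barbs on
both $a$ and $b$ or on neither, and hence so does $\cD$. By erasure
$\cD=\cC_2'\mid K_2'$ with $\cC_2\red^*\cC_2'$, and
$\cC_1'\mathrel{\mathcal R}\cC_2'$.

\emph{Contexts.} Given $W$, exchange $a,b$ with two other channels which are fresh
for $\cC_1,\cC_2$ and do not occur in $W$. This permutation fixes $\cC_1$ and
$\cC_2$, and it preserves $\simeq$ because the rules treat all channels alike. We
may therefore assume that $a,b$ do not occur in $W$. Then
$\cC_1\mid W\mid K_1\simeq\cC_2\mid W\mid K_2$ shows that
$(\cC_1\mid W)\mathrel{\mathcal R}(\cC_2\mid W)$.
\end{proof}

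\subsubsection{Proving completeness}

\begin{theorem}[Completeness]\label{thm:complete}
For all configurations, $\cC_1\simeq\cC_2$ implies $\cC_1\approx\cC_2$.
\end{theorem}
\begin{proof}
We show that $\simeq$ is a bisimulation. Each kind of action is treated for all
equivalent pairs at once, so later cases may use earlier ones. Let
$\cC_1\simeq\cC_2$ and $\cC_1\ext\alpha\cC_1'$. Choose distinct channels $a,b,f$,
fresh for $\cC_1$ and $\cC_2$ and not occurring in $\alpha$.

\medskip\noindent\emph{Case $\alpha=\tau$.}
We have $\cC_1\mid H\red\cC_1'\mid H$, so
$\cC_2\mid H\red^*\cD\simeq\cC_1'\mid H$. Then $\cD$ has barbs on $a$ and $b$. By
$(\star)$ the latch has not moved and no time has passed. Hence $\cD=\cC_2'\mid H$
with $\cC_2\To\cC_2'$, and cancellation gives $\cC_1'\simeq\cC_2'$.

\medskip\noindent\emph{Case $\alpha=c?v$.}
Let $T=\snd cv+\bar f$. Then $\cC_1\mid T\ext\tau\cC_1'\mid\sigma^{\delta_v}$, so
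the case $\tau$ gives $\cC_2\mid T\To\cD\simeq\cC_1'\mid\sigma^{\delta_v}$. As
$\cD$ has no barb on $f$, the test has moved. It has not broadcast on $f$, which
would still be exposed, so it has broadcast $v$ on $c$. Hence
$\cD=\cC_2'\mid\sigma^{\delta_v}$ with $\cC_2\Ext{c?v}\cC_2'$, and cancellation
applies.

\medskip\noindent\emph{Case $\alpha=\iota(c)$.}
Here $c$ is idle in $\cC_1=\cC_1'$, and it suffices to show that it is idle in
$\cC_2$. Suppose not, and let $T=H+\rcv c\nil$. Then $\cC_2\mid T$ has an input on
$c$ which $T$ ignores, so that both barbs $a,b$ survive. By the input case,
$\cC_1\mid T$ has a weak input on $c$ after which both barbs survive. Some step of
this weak input changes $c$ from idle to exposed. Unless it has already moved, $T$
is ready on $c$ at that step and must move. This contradicts $(\star)$.

\medskip\noindent\emph{Case $\alpha=\sigma$.}
Let $U=\tau.H+\bar f$. Then $\cC_1\mid\sigma.U\red^*\cC_1'\mid H$, so
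$\cC_2\mid\sigma.U\red^*\cD\simeq\cC_1'\mid H$. Thus $\cD$ has barbs on $a$ and $b$
but not on $f$. The test in $\cD$ is neither $\sigma.U$ nor $U$, since a
computation exposing $a$ would then pass through $U$ and could expose $f$ instead.
By the barbs on $a,b$ and $(\star)$, it is therefore $H$. Neither $U$ nor $H$ lets
time pass, so exactly one timed step has occurred. Hence $\cD=\cC_2'\mid H$ with
$\cC_2\Ext\sigma\cC_2'$, and cancellation applies.

\medskip\noindent\emph{Case $\alpha=\gamma(c,v)$.}
Here $\cC_1\tr\sigma\cC_1'$ and $(c,v)\in\Due(\cC_1)$. The case $\sigma$ gives
\[
\cC_2\To\cB\tr\sigma\cB'\To\cC_2'\simeq\cC_1',
\]
and we need only show that $(c,v)\in\Due(\cB)$. By maximal progress $\cC_1$ has no
internal action, so the case $\tau$, applied along $\cC_2\To\cB$, gives
$\cC_1\simeq\cB$. By the case $\iota(c)$, the channel $c$ is exposed in $\cB$ and
idle in $\cC_2'$, hence idle in $\cB'$. So $(c,w)\in\Due(\cB)$ for some $w$.

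Let $T=c[x].([x=v]\bar a,\nil)$. Then $\cC_1\mid T\red^*\cC_1'\mid\sigma.\bar a$.
By Lemma~\ref{lem:time} this configuration is well-formed and can reach the next
time slot, so it has a barb on $a$. Hence $\cB\mid T$ has one too. But $\cB\mid T$
has no instantaneous transition, so its first reduction delivers $w$ to $T$. The
barb on $a$ forces $w=v$.
\end{proof}

\begin{remark}
Section~4.2 of \cite{CHM15} opens with an example meant to show that completeness
fails for ill-formed configurations. It claims that two configurations which
differ in the exposure of $c$ are related by $\simeq$. They are not. In the
context $(H+\rcv c\nil)\mid(\bar c+\bar f)$, only the one in which $c$ is exposed
can lose the barb on $f$ while keeping those on $a$ and $b$.
\end{remark}

One more test deals with clean inputs.

\begin{theorem}[Full abstraction]\label{thm:full}
On unmixed configurations, $\simeq$ coincides with $\approx$. On well-formed
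configurations, $\simeq$ coincides with $\approx_+$.
\end{theorem}
\begin{proof}
The first claim is Corollary~\ref{cor:unmixed} with Theorem~\ref{thm:complete}. For
the second, actions preserve well-formedness. By Theorem~\ref{thm:sound} and the
proof of Theorem~\ref{thm:complete}, it remains to match
$\cC_1\ext{c?_0v}\cC_1'$ when $\cC_1\simeq\cC_2$ are well-formed. With $a,b,f$ as
before, let
\[
T=\snd cv.H+\rcv c\nil+\bar f .
\]
Then $\cC_1\mid T\ext\tau\cC_1'\mid\sigma^{\delta_v}.H$, and the case $\tau$ gives
$\cC_2\mid T\To\cD\simeq\cC_1'\mid\sigma^{\delta_v}.H$. The last configuration has
no barb on $f$ and, by repeated use of Lemma~\ref{lem:time}, has a barb on $a$. So
on the way to $\cD$ the test took its first branch. Now $c$ is idle in $\cC_2$ by
the case $\iota(c)$. It was still idle when $T$ broadcast, because an earlier
broadcast on $c$ would have forced the second branch. Hence
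$\cD=\cC_2'\mid\sigma^{\delta_v}.H$ with $\cC_2\Ext{c?_0v}\cC_2'$, and cancellation
gives $\cC_1'\simeq\cC_2'$.
\end{proof}

\section{Conclusions and related work}\label{sec:concl}

Beyond elementary facts about the rules, completeness for CCCP requires one
cancellation lemma and five single-station tests. Soundness requires either the
exclusion of choices between sending and receiving on one channel, or the clean
input action. We have not determined whether $\simeq$ implies the finer relation
$\approx_+$ on all ill-formed configurations.

The closest work is \cite{CHM15}, with its preliminary version \cite{CHM13}; we
know of no simpler proof of its completeness theorem, and of no earlier report of
the failure of soundness. CCCP itself descends from the calculi with collisions of
Lanese and Sangiorgi~\cite{LS10} and of Merro, Ballardin and Sibilio~\cite{MBS11}.
The completeness proof in \cite{CHM15} first establishes patience and a bound on
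instantaneous computations, and uses them to show that equivalent well-formed
configurations expose the same channels. That result is then needed to identify
the states of tests, so even the case of $\tau$ depends on well-formedness. Three
further propositions characterise inputs, idle actions and deliveries by tests, in
both directions. The test for deliveries consists of two stations which time each
other over a restricted channel.

Here the state of a test is read off from $(\star)$, so the case of $\tau$ comes
first and the others can build on it. In particular a delivery is treated as a
timed step which has already been matched, leaving one value to be checked by one
barb. This check is the only point in Theorem~\ref{thm:complete} at which we must
know that time can continue to pass.

Several ingredients are taken from \cite{CHM15}. Lemmas~\ref{lem:basic},
\ref{lem:time} and~\ref{lem:busy} reprove facts which are stated or used there, and
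our tests for inputs and time are adapted from theirs. Lemma~\ref{lem:cancel} is a
variant of their lemma on removing fresh components, whose proof they outline;
lemmas of this kind are standard, see for example \cite{Hen07}. Their proof that
$\approx$ is contextual details the case in which the network broadcasts to the
context. Example~\ref{ex:unsound} falls under the opposite case, which is omitted
there.

Reduction-closed congruences go back to Honda and Yoshida~\cite{HY95}. Recognising
the state of a context from a choice between fresh barbs is a known technique, used
for instance by Fournet and Gonthier~\cite{FG98}. For timed CCS,
Amadio~\cite{Ama08} uses nested choices between fresh barbs and the inactive
process, so that the test can disappear after use; our test for $\sigma$ has a
similar shape. His congruence proofs also use the fact that a process without
internal actions stays equivalent to every internal derivative of an equivalent
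process. We rely on this for timed steps in Theorem~\ref{thm:sound} and for
deliveries in Theorem~\ref{thm:complete}.

\appendix
\section{Proofs of the lemmas of Section~\ref{sec:calculus}}

Define the \emph{size} $\size W$ of a term to be $0$ for $\nil$, $X$, $\sigma.P$
and $c[x].P$, and $1$ for a broadcast, a receiver with timeout or a matching. For a
$\tau$-prefix, choice, recursion, parallel composition or restriction, it is one
more than the sum of the sizes of the immediate constituents. By guardedness,
$\{\fix X.P/X\}P$ has the same size as $P$ and listens on the same channels. So the
premises of every rule concern smaller terms than its conclusion, and we may argue
by induction on size. Below, the constituent of a recursion means its unfolding.

\begin{proof}[Proof of Lemma~\ref{lem:basic}]
(1) If $W$ is not ready on $c$ then (RcvIgn) applies. The only other applicable
rules are (Par) and (Res), and they return $W$ by induction. If $W$ is ready on
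$c$, then either (Rcv) applies or, by induction, one of (Sum), (Rec), (Par) and
(Res) does. No rule deriving an input uses $v$ in a side condition or in its
target.

(2) The only other candidate is (RcvIgn). If $W_1\mid W_2$ is not ready on $c$ then
neither component is, and (Par) derives the same transition.

(3) Apart from (ActRcv) and (EndRcv), the side conditions ask only whether a
channel free in the term is exposed. These two rules ask in addition whether that
channel is due, and with which value. In (Res) the entries $p$ and $p'$ do not
depend on $\Gamma$. Broadcasts originate in (Snd) and are hidden by (Res) when
their channel is bound. No rule introduces a free channel. The claims follow by
induction.

(4) The axioms for $\sigma$ concern $\nil$, delays, active receivers and receivers
on idle channels, none of which has an instantaneous transition. For a choice,
recursion, parallel composition or restriction, a $\sigma$-transition requires one
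from every constituent, whereas an instantaneous transition requires one from some
constituent. Induction concludes the proof.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:time}]
(1) A transition other than $\sigma$ makes no exposed channel idle, whether free or
restricted. It creates active receivers only by (Rcv), on the channel which it
exposes, or by (RcvLate), on a channel already exposed. A $\sigma$-transition
creates none. Each existing one either disappears by (EndRcv), or uses (ActRcv), in
which case its channel remains exposed.

(2) By induction, inputs do not increase size and instantaneous transitions
strictly decrease it; for (Snd) this uses $\delta_v\geq1$. So $\cC\To\cB$ for some
$\cB$ without instantaneous transitions, and $\cB$ is well-formed by (1). We show
by induction that every such configuration has a $\sigma$-transition. Its term
cannot be a broadcast, a $\tau$-prefix, a matching or a receiver with timeout on an
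exposed channel. If it is $\nil$, a delay, a receiver with timeout on an idle
channel or an active receiver, then an axiom for $\sigma$ applies, in the last case
by well-formedness. In the remaining cases the constituents are well-formed. They
have no instantaneous transitions, since these would lift to the whole term, using
Lemma~\ref{lem:basic}(1) for parallel composition. So each has a
$\sigma$-transition, and (SumTime), (Rec), (Par) or (Res) applies.
\end{proof}

\end{document}
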